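\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Invariance of Hodge numbers by a dimension count]{Deformation invariance of Hodge numbers\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Rao and Zhao: the Hodge number $h^{p,q}$ is constant in a small deformation if $h^{p,q-1}$ is constant and two weak forms of the $\p\db$-lemma hold on the central fiber. The proof cuts the de Rham complex into three pieces and compares their partial Euler characteristics with the Betti numbers. The same count bounds the jump of $h^{p,q}$ for an arbitrary central fiber.
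\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the main theorem of S. Rao and Q. Zhao \cite{RZ} on the deformation invariance of a single Hodge number. The earlier proofs extend differential forms from the central fiber to its neighbors. Here we only count dimensions.

Throughout, $\pi:\mathcal X\to B$ is a differentiable family of compact complex manifolds $X_t=\pi^{-1}(t)$ of dimension $n$, over a domain $B\subseteq\mathbb R^m$ containing $0$. Holomorphic families are a special case. As in \cite{RZ}, deformations are small: a number is \emph{deformation invariant} if it is constant for $t$ near $0$.

For a compact complex manifold $X$, let $A^{p,q}$ be the space of smooth $(p,q)$-forms. Besides $H^{p,q}_{\db}$ and $H^{p,q}_{\p}$, one has the Bott--Chern and Aeppli groups
\[
H^{\bullet,\bullet}_{BC}=\frac{\ker\p\cap\ker\db}{\im\p\db},\qquad
H^{\bullet,\bullet}_{A}=\frac{\ker\p\db}{\im\p+\im\db}.
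\]
The identity on forms induces maps
\[
\iota^{p,q}_{BC,\p}:H^{p,q}_{BC}\to H^{p,q}_{\p},\qquad
\iota^{p,q}_{BC,\db}:H^{p,q}_{BC}\to H^{p,q}_{\db},\qquad
\iota^{p,q}_{\db,A}:H^{p,q}_{\db}\to H^{p,q}_{A}.
\]
We write $h^{p,q}(X)=\dim H^{p,q}_{\db}(X)$, so that $h^{p,-1}=0$, and fix $0\le p,q\le n$.

\begin{theorem}[{\cite[Theorem 1.3]{RZ}}]\label{main}
Suppose that $\iota^{p+1,q}_{BC,\p}$ and $\iota^{p,q+1}_{\db,A}$ are injective on $X_0$ and that $h^{p,q-1}(X_t)$ is deformation invariant. Then $h^{p,q}(X_t)$ is deformation invariant.
\end{theorem}

The proof in \cite{RZ} passes to the Kuranishi family and derives an extension equation from the Beltrami differential. It solves this equation by a power series, proves convergence and regularity, and shows that the extension is injective on cohomology. W. Xia \cite[Theorems 1.2 and 1.3]{Xia} recovered the theorem from his theory of canonical deformations of Dolbeault classes. X. Wan and Xia \cite{WX1} extended $(p,q)$-forms under weaker conditions, namely the vanishing of certain Fr\"olicher differentials; see also \cite[Sections 2 and 3]{WX2}. Rao and R. Zhang \cite{RZh}, building on work of D. Wei and S. Zhu, proved a variant by extending $d$-closed forms.

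Our approach is as follows. Let $A=(A^\bullet(X),d)$ be the complex-valued de Rham complex, and let $F^p=\bigoplus_{r\ge p}A^{r,\bullet-r}$ be its Hodge filtration. We cut $A$ into the three complexes
\[
F^{p+1},\qquad F^p/F^{p+1},\qquad A/F^p,
\]
all graded by total degree. The middle one is the Dolbeault complex $(A^{p,\bullet},\db)$. Put $k=p+q$. The inclusions $F^{p+1}\subseteq F^p\subseteq A$ give connecting maps
\[
\delta_1:H^k(F^p/F^{p+1})\to H^{k+1}(F^{p+1}),\qquad
\delta_2:H^k(A/F^p)\to H^{k+1}(F^p),
\]
and we set
\[
e^{p,q}(X)=\rank\delta_1+\rank\delta_2 .
\]
Each of the three pieces has a partial Euler characteristic in degree $k$, which can only drop as $t$ leaves $0$. The sum of these three numbers is a topological constant plus $e^{p,q}(X_t)$. So if $e^{p,q}(X_0)=0$, none of them can drop. In general we obtain:

\begin{theorem}\label{jump}
For any family and all $t$ near $0$,
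\[
0\le h^{p,q}(X_0)-h^{p,q}(X_t)\le e^{p,q}(X_0)+h^{p,q-1}(X_0)-h^{p,q-1}(X_t).
\]
\end{theorem}

A few lines of algebra (Proposition \ref{vanish}) show that the two injectivity assumptions force $e^{p,q}(X_0)=0$, and Theorem \ref{main} follows. The results of \cite[Theorem 1.4]{RZ} on types $(p,0)$ and $(0,q)$, and the variant in \cite{RZh}, follow in the same way (Corollary \ref{special}). The only analysis needed is the Hodge theorem for elliptic complexes and the continuity of eigenvalues, on which the usual semicontinuity theorem also rests.

The ingredients are classical. The model is the Kodaira--Spencer argument that squeezes the Hodge numbers between semicontinuity and the Betti numbers when the Fr\"olicher spectral sequence degenerates at $E_1$; see \cite{KS} and \cite[Proposition 9.20]{V}. Lemma \ref{exact} is the algebra behind the strong Morse inequalities. The eigenvalue count in Proposition \ref{usc} is that of Kodaira and Spencer \cite[(7.74)]{K}, and for holomorphic vector bundles the semicontinuity of alternating sums is known from Flenner \cite{Fl} and Demailly \cite{D}. J. Stelzig \cite{St} used semicontinuity for another auxiliary elliptic complex, that of Schweitzer, to study the Fr\"olicher spectral sequence in families. Finally, the condition $e^{p,q}=0$ is equivalent to that of Wan and Xia, by the lemmas in \cite[Section 2]{WX2}, so we do not claim it as a new criterion. What we contribute is the three-piece count, which replaces the construction of extensions, and the resulting inequality.

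\section{Partial Euler characteristics of truncated de Rham complexes}

Let $C$ be a complex in nonnegative degrees with finite-dimensional cohomology. Its \emph{partial Euler characteristics} are
\[
\chi_k(C)=\sum_{j=0}^{k}(-1)^{k-j}\dim H^j(C),
\]
with $\chi_k(C)=0$ for $k<0$. Thus
\begin{equation}\label{two}
\dim H^k(C)=\chi_k(C)+\chi_{k-1}(C).
\end{equation}

\subsection{Exact sequences}

\begin{lemma}\label{exact}
Let $0\to C'\to C\to C''\to0$ be an exact sequence of such complexes, with connecting map $\delta:H^k(C'')\to H^{k+1}(C')$. Then
\[
\chi_k(C')+\chi_k(C'')=\chi_k(C)+\rank\delta .
\]
\end{lemma}

\begin{proof}
Take the alternating sum of dimensions in the exact sequence
\[
0\to H^0(C')\to\cdots\to H^k(C')\to H^k(C)\to H^k(C'')\to\im\delta\to0. \qedhere
\]
\end{proof}

\subsection{Semicontinuity}
Fix $0\le a\le b\le n$. The \emph{truncated de Rham complex} $F^a/F^{b+1}$ consists of the forms of holomorphic degree between $a$ and $b$. Its differential $D$ is $d$ with the component of holomorphic degree $b+1$ discarded.

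\begin{lemma}\label{elliptic}
The complex $F^a/F^{b+1}$ is elliptic.
\end{lemma}

\begin{proof}
Let $\xi\neq0$ be a real covector, so that $\xi^{0,1}\ne0$. Up to a constant factor, the symbol $\sigma$ of $D$ at $\xi$ is $u\mapsto\xi\wedge u$, truncated in the same way. Suppose that $\sigma u=0$, and let $u_r$ be the component of $u$ of lowest holomorphic degree $r$. Then $\xi^{0,1}\wedge u_r=0$, so $u_r=\xi^{0,1}\wedge v$ for some $v$ of holomorphic degree $r$. Now $u-\sigma v$ lies in $\ker\sigma$ and involves only holomorphic degrees $>r$. Repeating this finitely many times gives $u\in\im\sigma$.
\end{proof}

We use two standard facts on a compact oriented Riemannian manifold.
\begin{enumerate}
\item[(H)] For an elliptic complex $(C,D)$ of first order operators between Hermitian vector bundles, the Laplacian $\Delta=DD^*+D^*D$ is strongly elliptic. Its kernel in degree $j$ is finite-dimensional and isomorphic to $H^j(C)$ \cite[Chapter IV, \S5]{W}.
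\item[(E)] Let $\Delta_t$ be a smooth family of formally self-adjoint, strongly elliptic second order operators on a smooth family of Hermitian vector bundles. Then $\Delta_t$ has an orthonormal basis of smooth eigensections, with eigenvalues $\lambda_1(t)\le\lambda_2(t)\le\cdots\to\infty$, and each $\lambda_i(t)$ is continuous in $t$ \cite{KS}, \cite[Theorems 7.1 and 7.2]{K}.
\end{enumerate}

\begin{proposition}\label{usc}
Let $C_t$ be the complex $F^a/F^{b+1}$ of $X_t$. For all $t$ near $0$ and all $k$, we have $\chi_k(C_t)\le\chi_k(C_0)$.
\end{proposition}

\begin{proof}
By Ehresmann's theorem, the $X_t$ for $t$ near $0$ are complex structures on one manifold $M$, depending smoothly on $t$. The bundles underlying $C_t$ are smoothly varying subbundles of $\Lambda^\bullet T^*M\otimes\mathbb C$, and the differential $D_t$ varies smoothly too. Fix a Riemannian metric on $M$. By Lemma \ref{elliptic}, both (H) and (E) apply to the Laplacians $\Delta_t$ of $C_t$.

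Choose $c>0$ smaller than every positive eigenvalue of $\Delta_0$ in every degree. Let $E^j_t\subseteq C^j_t$ be the sum of the eigenspaces of $\Delta_t$ with eigenvalue $<c$. By (E) and (H), for $t$ near $0$,
\[
\dim E^j_t=\dim E^j_0=\dim H^j(C_0).
\]
The operators $D_t$ and $D_t^*$ commute with $\Delta_t$, so each eigenspace is a subcomplex. On $\ker\Delta_t$ the differential is zero. An eigenspace with eigenvalue $\lambda>0$ is exact, because $D_tu=0$ gives $u=D_t(\lambda^{-1}D_t^*u)$ there. Hence $H^j(E_t)\cong H^j(C_t)$ by (H). If $r_j$ denotes the rank of $D_t:E_t^j\to E_t^{j+1}$, and $r_{-1}=0$, then
\[
\dim H^j(C_t)=\dim H^j(C_0)-r_j-r_{j-1}.
\]
The alternating sum over $j\le k$ telescopes to $\chi_k(C_t)=\chi_k(C_0)-r_k$.
\end{proof}

\section{Deformation invariance of Hodge numbers}

Recall that $k=p+q$. Each of $F^{p+1}$, $F^p$, $F^p/F^{p+1}$ and $A/F^p$ is a truncated de Rham complex or is zero. In particular its cohomology is finite-dimensional.

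\subsection{The jump of $h^{p,q}(X_t)$}

\begin{proof}[Proof of Theorem \ref{jump}]
Write $G=F^p/F^{p+1}$. Apply Lemma \ref{exact} to the sequences
\[
0\to F^{p+1}\to F^p\to G\to0,\qquad 0\to F^p\to A\to A/F^p\to0,
\]
and add the results. On every fiber,
\begin{equation}\label{count}
\chi_k(F^{p+1})+\chi_k(G)+\chi_k(A/F^p)=\chi_k(A)+e^{p,q}(X_t).
\end{equation}
The term $\chi_k(A)$ is an alternating sum of Betti numbers and does not depend on $t$. By Proposition \ref{usc}, no term on the left is larger at $t$ than at $0$, for $t$ near $0$. Put $\rho_j=\chi_j(G_0)-\chi_j(G_t)\ge0$. Subtracting \eqref{count} at $t$ from \eqref{count} at $0$ gives
\[
\rho_k\le e^{p,q}(X_0)-e^{p,q}(X_t)\le e^{p,q}(X_0).
\]
Since $H^j(G)=H^{p,j-p}_{\db}$, formula \eqref{two} gives
\begin{align*}
h^{p,q}(X_0)-h^{p,q}(X_t)&=\rho_k+\rho_{k-1}\ge0,\\
h^{p,q-1}(X_0)-h^{p,q-1}(X_t)&=\rho_{k-1}+\rho_{k-2}\ge\rho_{k-1}.
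\end{align*}
The last three relations prove the theorem.
\end{proof}

\subsection{Proof of the invariance of $h^{p,q}(X_t)$}
We first make the connecting maps explicit. For a $\db$-closed $y\in A^{p,q}$,
\begin{equation}\label{d1}
\delta_1[y]=[dy]=[\p y].
\end{equation}
A class in $H^k(A/F^p)$ is represented by a form $x=\sum_{r<p}x^{r,k-r}$ with $dx\in F^p$. Comparing types, we get
\begin{equation}\label{d2}
\delta_2[x]=[dx],\qquad dx=\p x^{p-1,q+1}\in A^{p,q+1}.
\end{equation}
Being $d$-closed and of pure type, $dx$ is closed under both $\p$ and $\db$.

\begin{proposition}\label{vanish}
If $\iota^{p+1,q}_{BC,\p}$ and $\iota^{p,q+1}_{\db,A}$ are injective on $X$, then $e^{p,q}(X)=0$.
\end{proposition}

\begin{proof}
Let $y\in A^{p,q}$ satisfy $\p\db y=0$. Then $\p y$ is $d$-closed and $\p$-exact. The injectivity of $\iota^{p+1,q}_{BC,\p}$ gives $z\in A^{p,q-1}$ with
\begin{equation}\label{key}
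\p y=\p\db z=d(-\p z)\in dF^{p+1}.
\end{equation}
This applies in particular when $\db y=0$, so $\delta_1=0$ by \eqref{d1}.

Now let $x$ be as in \eqref{d2}. The form $dx$ is $\db$-closed and $\p$-exact. The injectivity of $\iota^{p,q+1}_{\db,A}$ gives $y\in A^{p,q}$ with $dx=\db y$. Since $\p\db y=\p\,dx=0$, we may apply \eqref{key} to $y$, and so
\[
dx=dy-\p y\in dF^p .
\]
Thus $\delta_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{vanish} and the invariance of $h^{p,q-1}(X_t)$, the upper bound in Theorem \ref{jump} is zero for $t$ near $0$.
\end{proof}

\subsection{Special cases and an example}
Parts (1) and (2) below form \cite[Theorem 1.4]{RZ}. Part (3) is the variant due to Rao and Zhang \cite[Theorem 4.1]{RZh}.

\begin{corollary}\label{special}
Suppose that $h^{p,q-1}(X_t)$ is deformation invariant, which is automatic if $q=0$. Then $h^{p,q}(X_t)$ is deformation invariant if $X_0$ satisfies one of the following:
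\begin{enumerate}
\item $q=0$, and $\iota^{p+1,0}_{\db,A}$ and $\iota^{p,1}_{\db,A}$ are injective;
\item $p=0$, and $\iota^{0,q}_{BC,\db}$ is surjective;
\item $\iota^{p,q}_{BC,\db}$ is surjective and $\iota^{p,q+1}_{BC,\p}$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), every $\db$-closed, $\p$-exact $(p+1,0)$-form is $\db$-exact, hence zero. So $\iota^{p+1,0}_{BC,\p}$ is injective and Theorem \ref{main} applies.

In cases (2) and (3), every class in $H^{p,q}_{\db}(X_0)$ has a $d$-closed representative, so $\delta_1=0$. In case (2), $\delta_2=0$ because $A/F^0=0$. In case (3), the form $dx$ in \eqref{d2} equals $\p\db z=d(-\p z)$ for some $z\in A^{p-1,q}$. As $\p z\in F^p$, again $\delta_2=0$. Now apply Theorem \ref{jump}.
\end{proof}

The bound in Theorem \ref{jump} can be attained when $e^{p,q}(X_0)>0$.

\begin{example}
Let $X_0$ be the Iwasawa manifold and $(p,q)=(1,0)$. The holomorphic $1$-forms have a basis $\varphi^1,\varphi^2,\varphi^3$ with $d\varphi^1=d\varphi^2=0$ and $d\varphi^3=-\varphi^1\wedge\varphi^2$. Since $F^2$ vanishes in degree $1$, the map $\delta_1$ has rank $1$. The group $H^1(A/F^1)=H^{0,1}_{\db}$ is spanned by the closed forms $\overline{\varphi}^1,\overline{\varphi}^2$, so $\delta_2=0$. Hence $e^{1,0}(X_0)=1$, and $h^{1,0}$ can drop by at most $1$. It drops from $3$ to $2$ in Nakamura's non-parallelizable deformations \cite{N}.
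\end{example}

\end{document}
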